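\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\oF}{\overline{F}}
\newcommand{\obQ}{\overline{\mathbb Q}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\PoF}{\bP^1_{\oF}\setminus\{0,1,\infty\}}
\newcommand{\Afin}{\bQ_p[\pi_1^{\mathrm{pro-alg}}(\PoF,0_v)]^{G_F-\mathrm{fin}}}

\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[pr]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the universality of the Galois action]
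{A short proof of the universality of the Galois action on the fundamental group of $\bP^1\setminus\{0,1,\infty\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petrov's theorem that the semi-simplified \'etale cohomology of any variety over a number field occurs in the functions on the pro-algebraic fundamental group of the thrice-punctured line. The proof needs no resolution of singularities, alterations or Lefschetz theorem. It also shows that the semi-simplification can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Belyi \cite{belyi} discovered that the Galois group of a number field $F$ acts faithfully on the \'etale fundamental group of $\PoF$. Petrov found a counterpart of this fact for $p$-adic representations. Fix a prime $p$, and write $\Afin$ for the space of those regular functions on the pro-algebraic completion of the fundamental group whose Galois orbit has finite-dimensional span. Here $0_v$ is any $F$-rational tangential base point at $0$.

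\begin{thm}[{\cite[Theorem 1.2]{petrov}}]\label{main}
Let $X$ be a separated $F$-scheme of finite type and let $i\geq 0$. Then the semi-simplification of $H^i_{\et}(X_{\oF},\bQ_p)$ is a $G_F$-subquotient of $\Afin$.
\end{thm}

The purpose of this note is to give a simpler proof. One further lemma then yields a stronger statement.

\begin{thm}\label{strong}
In the setting of Theorem \ref{main}, the representation $H^i_{\et}(X_{\oF},\bQ_p)$ is itself a subquotient of $\Afin$.
\end{thm}

The proof in \cite{petrov} uses hypercovers, alterations and purity to reduce to a smooth proper family over a curve. It also uses Belyi's theorem for arbitrary curves, and it treats Artin motives by an argument with fields of definition and faithful representations. A second route, indicated in \cite[\S 1]{petrov}, goes through Ayoub's theorem that the motivic Galois group acts faithfully on the motivic fundamental group \cite[Corollary 4.47]{ayoub}. We use none of these results. Our tools are Noether normalization and the basic formalism of constructible sheaves and tangential base points. The case of Belyi's theorem that we need is proved in Section \ref{belyi section}.

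The idea is to allow arbitrarily many punctures until the last step. For a finite closed subset $S\subset\bP^1_F$ containing $0$, and for $w\in F^{\times}$, put
$$\Pi_{S,w}=\pi_1^{\et}((\bP^1\setminus S)_{\oF},0_w).$$
Let $R_{S,w}$ be the space of $G_F$-finite regular functions on the pro-algebraic completion of $\Pi_{S,w}$. The space in Theorem \ref{main} is thus $R_{\{0,1,\infty\},v}$. Let $\cD_F$ be the class of finite-dimensional representations $V$ of $G_F$ with the following property:
\begin{center}
there is an $S$ such that $V$ is a subquotient of $R_{S,w}$ for all $w\in F^{\times}$.
\end{center}
Since punctures can be added and translated, it is easy to see that $\cD_F$ contains all permutation representations and is closed under sums and tensor products. The main step concerns sheaves on the affine line.

\begin{pr}[Proposition \ref{line}]\label{intro line}
Let $\bL$ be a local system on a dense open subscheme $j:U\hookrightarrow\bA^1_F$, and let $u\in U(F)$. If $\bL_u\in\cD_F$, then $H^1(\bA^1_{\oF},j_!\bL)\in\cD_F$.
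\end{pr}

\begin{example}
Let $X$ be an affine curve, possibly singular, and let $\nu:X\to\bA^1_F$ be a finite map. Let $\bL$ be the restriction of $\nu_*\bQ_p$ to a dense open set on which it is lisse. Then $H^1(X_{\oF},\bQ_p)=H^1(\bA^1_{\oF},\nu_*\bQ_p)$ is a quotient of $H^1(\bA^1_{\oF},j_!\bL)$, and $\bL_u$ is a permutation representation. So $H^1(X_{\oF},\bQ_p)\in\cD_F$.
\end{example}

An affine scheme of any dimension is treated in the same way: we map it finitely to $\bA^n$ and apply Proposition \ref{intro line} once for each coordinate. The singularities of $X$ play no role. Finally, a single Belyi map, unramified at the base point, reduces the number of punctures to three.

Several ideas are borrowed. Reading cocycles as functions on the pro-algebraic completion, mapping one fundamental group onto a product of two, and keeping track of all tangent vectors at once all come from \cite[Proposition 7.1, Lemma 4.2, \S 3]{petrov}. The induction over the coordinates of $\bA^n$ is that of Nori's proof \cite[\S 1]{nori} of the Basic Lemma of Beilinson and Nori. What we add is Proposition \ref{intro line}, which treats $j_!\bL$ rather than $\bL$ and so makes Nori's induction applicable, together with the short arguments of Sections \ref{belyi section} and \ref{tensor section}.

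{\bf Notation.} We write $V\prec W$ if $V$ is a subquotient of $W$ as a $G_F$-representation. This relation is transitive and compatible with $\oplus$ and $\otimes$. A sheaf is a constructible $\bQ_p$-sheaf, and we fix an embedding $\oF\subset\bC$. For a sheaf $\cF$ on an $F$-scheme $Y$ and a closed subset $Z\subset Y$ with open complement $j$, we abbreviate
$$H^q(Y,\cF)=H^q_{\et}(Y_{\oF},\cF),\qquad H^q(Y,Z;\cF)=H^q_{\et}(Y_{\oF},j_!j^*\cF).$$
The coordinate on $\bP^1$ is $t$, and $0_w$ is the base point given by the vector $w\,\partial/\partial t$ at $0$. For $c\in F$ we put $\tau_c(t)=t/(1+ct)$. This automorphism of $\bP^1_F$ fixes every $0_w$, and in the coordinate $1/t$ it is translation by $c$. The facts about tangential base points that we use are listed in Section \ref{tangential}.

\section{Pro-algebraic completion}

Let $\Gamma$ be a profinite group with a continuous action of $G_F$. The regular functions on its pro-algebraic completion over $\bQ_p$ are the \emph{matrix coefficients} $g\mapsto\lambda(gx)$, where $x$ is a vector and $\lambda$ is a linear form in a continuous finite-dimensional $\bQ_p$-representation of $\Gamma$. Let $R(\Gamma)$ be the space of matrix coefficients whose $G_F$-orbit has finite-dimensional span, so that $R_{S,w}=R(\Pi_{S,w})$.

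\begin{lm}\label{formal}
There are $G_F$-equivariant embeddings
\begin{enumerate}[(i)]
\item $R(\Gamma')\hookrightarrow R(\Gamma)$ if $\Gamma'$ is a $G_F$-equivariant quotient of $\Gamma$;
\item $R(\Gamma')\hookrightarrow R(\Gamma)$ if $\Gamma'$ is a $G_F$-stable open subgroup of $\Gamma$;
\item $R(\Gamma_1)\otimes R(\Gamma_2)\hookrightarrow R(\Gamma_1\times\Gamma_2)$.
\end{enumerate}
\end{lm}

\begin{proof}
The maps are pullback, extension by zero, and the exterior product of functions. They are injective and equivariant. They send matrix coefficients to matrix coefficients of, respectively, the inflated representation, the induced representation, and the exterior tensor product.
\end{proof}

By (i), we have $R_{S,w}\hookrightarrow R_{S',w}$ whenever $S\subset S'$.

\section{A Belyi map unramified at the base point}\label{belyi section}

The next lemma combines the reduction step of \cite{belyi} with the function from Belyi's second proof \cite{belyi2}. We evaluate that function at consecutive integers, which makes one of its exponents equal to $1$. Belyi maps unramified at prescribed points \emph{outside} the preimage of $\{0,1,\infty\}$ are constructed in \cite{mochizuki, scherr-zieve}.

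\begin{lm}\label{belyi lemma}
For every finite set $S\subset\bP^1(\obQ)$ there is an $f\in\bQ(t)$ with a simple zero at $0$ such that $\{0,1,\infty\}$ contains $f(S)$ and all branch points of $f$.
\end{lm}

\begin{proof}
We may enlarge $S$, and we may move it by an automorphism of $\bP^1_{\bQ}$ fixing $0$. So assume that $S$ is $G_{\bQ}$-stable, and let $\beta_1,\dots,\beta_d$ be its points outside $\bP^1(\bQ)$. We argue by induction on $d$.

Suppose that $d>0$. After applying some $\tau_c$ with $c\in\bQ$, we have $\sum 1/\beta_i\neq 0$. Then the polynomial
$$h(t)=\prod_i(t-\beta_i)-\prod_i(-\beta_i)\in\bQ[t]$$
has a simple zero at $0$ and maps $S$ into $\bP^1(\bQ)$. It has at most $d-1$ finite branch points, and they form a $G_{\bQ}$-stable set. By induction there is a function $f_1$ as in the lemma for the union of $h(S)$ with the branch locus of $h$. Take $f=f_1\circ h$.

Suppose that $d=0$. Applying $\tau_c$ with $c\gg0$ moves $S\setminus\{0\}$ into $\bQ_{>0}$. After rescaling, $S\subset\{0,1,\dots,k\}$ for some $k\geq1$. Put
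$$f(t)=\prod_{i=0}^k(t-i)^{(-1)^i\binom{k}{i}}.$$
Comparing residues gives
$$\frac{f'(t)}{f(t)}=\frac{(-1)^k\,k!}{t(t-1)\cdots(t-k)}.$$
So $f$ is unramified outside $\{0,1,\dots,k,\infty\}$. It sends $0,\dots,k$ into $\{0,\infty\}$, and $f(\infty)=1$ because the exponents sum to zero. The zero at $0$ has order $\binom k0=1$.
\end{proof}

\begin{cor}\label{three points}
If $V\in\cD_F$, then $V\prec R_{\{0,1,\infty\},v}$ for every $v\in F^{\times}$.
\end{cor}

\begin{proof}
Choose $S$ with $V\prec R_{S,w}$ for all $w$, and take $f$ as in Lemma \ref{belyi lemma}. Put $S'=f^{-1}\{0,1,\infty\}\supset S$ and $w=v/f'(0)$. Then $f$ identifies $\Pi_{S',w}$ equivariantly with an open subgroup of $\Pi_{\{0,1,\infty\},v}$. By Lemma \ref{formal}, $R_{S,w}\hookrightarrow R_{S',w}\hookrightarrow R_{\{0,1,\infty\},v}$.
\end{proof}

\section{Tensor products, Artin motives and direct sums}\label{tensor section}

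The class $\cD_F$ is closed under subquotients by definition.

\begin{pr}\label{closure}
\begin{enumerate}[(i)]
\item Let $M\in\cD_F$, and let $V$ be a finite-dimensional representation. If there is an $S$ such that $V\prec R_{S,w}\otimes M$ for all $w$, then $V\in\cD_F$.
\item For every finite $G_F$-set $T$, the permutation representation $\bQ_p[T]$ lies in $\cD_F$.
\item The class $\cD_F$ is closed under direct sums.
\end{enumerate}
\end{pr}

\begin{proof}
(i) Choose $S'$ with $M\prec R_{S',w}$ for all $w$. Replacing $S'$ by a suitable $\tau_c(S')$ does not change $R_{S',w}$, and it lets us assume that $S\cap S'=\{0\}$. We claim that
$$\Pi_{S\cup S',w}\longrightarrow\Pi_{S,w}\times\Pi_{S',w}$$
is surjective. The inertia subgroups at the points of $S\setminus\{0\}$ have trivial image in $\Pi_{S',w}$. Their images topologically generate $\Pi_{S,w}$, because $\bP^1_{\oF}\setminus\{0\}$ is simply connected. So the image of the map contains the first factor, and by symmetry also the second. Lemma \ref{formal} now gives $V\prec R_{S,w}\otimes R_{S',w}\hookrightarrow R_{S\cup S',w}$.

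(ii) By the primitive element theorem, we may realize $T$ as a $G_F$-stable subset of $\oF^{\times}$. Put $S=T\cup\{0\}$. For $a\in T$, let $\chi_a:\Pi_{S,w}\to\{\pm1\}$ be the character of the unique double cover of $\bP^1_{\oF}$ branched exactly at $0$ and $a$. These characters are distinct, hence linearly independent, and $\sigma\chi_a=\chi_{\sigma(a)}$ for $\sigma\in G_F$. They span a copy of $\bQ_p[T]$ in $R_{S,w}$.

(iii) For $V_1,V_2\in\cD_F$ we may use a common set $S$. Then $V_1\oplus V_2\prec R_{S,w}\otimes\bQ_p^2$ for all $w$, and we conclude by (i) and (ii).
\end{proof}

\section{First cohomology on the affine line}

\begin{pr}\label{line}
Let $\bL$ be a local system on a dense open subscheme $j:U\hookrightarrow\bA^1_F$, and let $u\in U(F)$. There is an $S$ such that
$$H^1(\bA^1,j_!\bL)\prec R_{S,w}\otimes\bL_u\quad\text{for all }w\in F^{\times}.$$
In particular, by Proposition \ref{closure}(i), if $\bL_u\in\cD_F$ then $H^1(\bA^1,j_!\bL)\in\cD_F$.
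\end{pr}

\begin{proof}
Put $Z=(\bA^1\setminus U)\cup\{u\}$, and let $\cL$ be the extension by zero of $\bL|_{\bA^1\setminus Z}$. The quotient $j_!\bL/\cL$ is supported at $u$, so $H^1(\bA^1,\cL)$ surjects onto $H^1(\bA^1,j_!\bL)$. It therefore suffices to embed $H^1(\bA^1,\cL)$ in $R_{S,w}\otimes\bL_u$.

Let $m\in F[t]$ be a separable polynomial with zero set $Z$, and let $S$ consist of $0$, $\infty$ and the branch points of $m$. Then $W=m^{-1}(\bP^1\setminus S)$ is a geometrically connected finite \'etale cover of $\bP^1\setminus S$. Fix $w$ and write $\Pi=\Pi_{S,w}$. Since the zeros of $m$ are simple, the fiber of this cover over $0_w$ consists of one tangential base point $\vec z$ at each $z\in Z(\oF)$. So for any local system $\cE$ on $W_{\oF}$, the group $\Pi$ acts on
$$(m_*\cE)_{0_w}=\bigoplus_{z\in Z(\oF)}\cE_{\vec z}.$$
It permutes the summands transitively, and its invariants are the sections of $\cE$ over $W_{\oF}$. Put $M=\bigoplus_z\cL_{\vec z}$. As $u$ is rational and $\bL$ is lisse at $u$, the projection $\mathrm{pr}_u:M\to\cL_{\vec u}=\bL_u$ is $G_F$-equivariant.

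A class $\xi\in H^1(\bA^1,\cL)$ is the class of an extension
$$0\to\cL\to\cE\to\bQ_p\to0$$
of sheaves on $\bA^1_{\oF}$, and $\cE$ is lisse outside $Z$. For $z\in Z(\oF)$ we have $\cL_z=0$, so $\cE_z=\bQ_p$. Let $e_z\in\cE_{\vec z}$ be the specialization of $1\in\cE_z$, and put $e=(e_z)_z$. The vector $e$ lifts the $\Pi$-invariant vector $(1,\dots,1)$. Hence we obtain a cocycle $c_\xi:\Pi\to M$ and a function $\phi_\xi:\Pi\to\bL_u$ by setting
$$c_\xi(g)=ge-e,\qquad \phi_\xi=\mathrm{pr}_u\circ c_\xi .$$

The vector $e$ involves no choices, so this construction is compatible with Baer sums, scalars and conjugation by $G_F$. Thus $\xi\mapsto\phi_\xi$ is linear and $G_F$-equivariant. The functions $\lambda\circ\phi_\xi$, for $\lambda\in\bL_u^{\vee}$, are matrix coefficients of $\bigoplus_z\cE_{\vec z}$ up to additive constants. As $\xi$ and $\lambda$ vary, they span a finite-dimensional $G_F$-stable space. We have therefore defined an equivariant map
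$$H^1(\bA^1,\cL)\to R_{S,w}\otimes\bL_u,\qquad\xi\mapsto\phi_\xi.$$

It remains to prove injectivity. Suppose that $\phi_\xi=0$. The identity $g\,c_\xi(h)=c_\xi(gh)-c_\xi(g)$ shows that $\mathrm{pr}_u(g\,c_\xi(h))=0$ for all $g,h\in\Pi$. Since $\Pi$ permutes the summands of $M$ transitively, this forces $c_\xi=0$. So $e$ is a section of $\cE$ over $W_{\oF}$ lifting $1$. It extends over the missing points outside $Z$ because $\cE$ is lisse there. It extends over each $z\in Z(\oF)$ because $e_z$ comes from $\cE_z$. Hence the extension splits, and $\xi=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need the following variant of proper base change. It is taken from \cite[\S 1]{nori}, and we recall the argument.

\begin{lm}\label{base change}
Let $B$ be an affine $F$-scheme of finite type and let $\pi:\bA^1\times B\to B$ be the projection. Let $D\subset\bA^1\times B$ be a closed subset that is finite and surjective over $B$. Let $\cF$ be a sheaf that is zero on $D$ and lisse outside $D$. Then $R^q\pi_*\cF=0$ for $q\neq1$, and for every $b\in B(\oF)$ the map $(R^1\pi_*\cF)_b\to H^1(\pi^{-1}(b),\cF)$ is an isomorphism.
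\end{lm}

\begin{proof}
The sheaves $R^q\pi_*\cF$ are constructible and may be computed in the classical topology \cite[\S 6.1]{bbd}. Let $N\subset B(\bC)$ be a relatively compact open neighborhood of $b$. Since $D$ is finite over $B$, there is a closed disc $\Delta\subset\bC$ such that the part of $D$ over $N$ lies in $\Delta^{\circ}\times N$. The sheaf $\cF$ is locally constant on $(\bC\setminus\Delta^\circ)\times N$, and $\bC\setminus\Delta^{\circ}$ deformation retracts onto $\partial\Delta$. So restriction from $\bC\times N'$ to $\Delta\times N'$ is an isomorphism on the cohomology of $\cF$ whenever $N'\subset N$ is open or a point. Proper base change for $\Delta\times N\to N$ now gives $(R^q\pi_*\cF)_b=H^q(\pi^{-1}(b),\cF)$ for all $q$.

This group vanishes for $q\geq2$ because the fiber is an affine curve. It vanishes for $q=0$ because a section is zero near the non-empty set $D\cap\pi^{-1}(b)$, and $\cF$ is lisse on its connected complement.
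\end{proof}

\begin{pr}\label{affine space}
Let $\cF$ be a sheaf on $\bA^n_F$ whose stalks at all $F$-points lie in $\cD_F$. There is a closed subset $Z\subsetneq\bA^n_F$ such that $H^q(\bA^n,Z;\cF)$ is zero for $q\neq n$ and lies in $\cD_F$ for $q=n$.
\end{pr}

\begin{proof}
For $n=0$ take $Z=\emptyset$. For $n>0$, choose a hypersurface $D$ outside which $\cF$ is lisse. After a linear change of coordinates, $D$ is finite and surjective over $\bA^{n-1}$ under the projection $\pi:\bA^n\to\bA^{n-1}$. Let $\cF'$ be the extension by zero of $\cF|_{\bA^n\setminus D}$.

By Lemma \ref{base change}, $R\pi_*\cF'=\cG[-1]$ for a sheaf $\cG$, whose stalk at $b\in\bA^{n-1}(F)$ is $H^1(\pi^{-1}(b),\cF')$. This stalk lies in $\cD_F$, by Proposition \ref{line} applied at any $F$-point $u$ of $\pi^{-1}(b)\setminus D$. So the induction hypothesis applies to $\cG$ and gives a closed subset $Z'\subsetneq\bA^{n-1}_F$.

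Put $Z=D\cup\pi^{-1}(Z')$. The extension by zero of $\cF|_{\bA^n\setminus Z}$ is the kernel of the surjection $\cF'\to\cF'|_{\pi^{-1}(Z')}$. By Lemma \ref{base change}, applied over $\bA^{n-1}$ and over $Z'$, the functor $R\pi_*$ takes this surjection to the restriction map $\cG[-1]\to\cG|_{Z'}[-1]$. Hence
$$H^q(\bA^n,Z;\cF)\simeq H^{q-1}(\bA^{n-1},Z';\cG)$$
for all $q$, which completes the induction.
\end{proof}

\begin{cor}\label{affine}
If $X$ is an affine $F$-scheme of finite type, then $H^q(X,\bQ_p)$ lies in $\cD_F$ for all $q$, and it vanishes for $q>\dim X$.
\end{cor}

\begin{proof}
We use induction on $n=\dim X$, starting from the empty scheme. Noether normalization gives a finite map $\nu:X\to\bA^n_F$. The stalks of $\nu_*\bQ_p$ at $F$-points are permutation representations, so they lie in $\cD_F$ by Proposition \ref{closure}(ii). Take $Z$ as in Proposition \ref{affine space} for this sheaf. Then $Y=\nu^{-1}(Z)$ is affine of dimension less than $n$, and there is an exact sequence
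$$H^q(\bA^n,Z;\nu_*\bQ_p)\to H^q(X,\bQ_p)\to H^q(Y,\bQ_p).$$
Both outer terms lie in $\cD_F$. The left one vanishes for $q\neq n$, and the right one vanishes for $q\geq n$. So the middle term is a subquotient of one of them, and it is zero for $q>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $X$ by affine open subschemes $U_1,\dots,U_r$. Since $X$ is separated, the intersections $U_I=\bigcap_{k\in I}U_k$ are affine for $I\neq\emptyset$. By the Mayer--Vietoris spectral sequence, every composition factor of $H^i(X,\bQ_p)$ is a subquotient of some $H^q(U_I,\bQ_p)$. It therefore lies in $\cD_F$ by Corollary \ref{affine}. The direct sum of these factors lies in $\cD_F$ by Proposition \ref{closure}(iii), and Corollary \ref{three points} finishes the proof.
\end{proof}

\section{A variant without semi-simplification}

Only the last paragraph of the proof involved composition factors. Theorem \ref{strong} is thus immediate from Corollaries \ref{affine} and \ref{three points} and the next lemma, which also proves that $H^i(X,\bQ_p)\in\cD_F$. For quasi-projective $X$ the lemma follows from Jouanolou's trick \cite{jouanolou}.

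\begin{lm}
For every separated $F$-scheme $X$ of finite type there are an affine $F$-scheme $X'$ of finite type and a morphism $X'\to X$ inducing isomorphisms $H^q(X,\bQ_p)\simeq H^q(X',\bQ_p)$ for all $q$.
\end{lm}

\begin{proof}
Cover $X$ by affine open subschemes $U_1,\dots,U_r$, and choose closed embeddings $\iota_k:U_k\to E_k$ into affine spaces. Put $E=\prod_kE_k$ and
$$X'_k=\{(x,y)\in U_k\times E\mid y_k=\iota_k(x)\}.$$
The projection $X'_k\to E$ is a closed embedding. Since $X$ is separated, $X'_k$ is closed in $X\times E$. The union $X'=\bigcup_kX'_k$ is proper and quasi-finite over $E$, hence affine.

For $I\neq\emptyset$ we have $\bigcap_{k\in I}X'_k\simeq U_I\times\prod_{k\notin I}E_k$, so the projection of this intersection to $U_I$ is an isomorphism on cohomology. Therefore $X'\to X$ induces an isomorphism from the Mayer--Vietoris spectral sequence of the open cover $\{U_k\}$ to that of the closed cover $\{X'_k\}$.
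\end{proof}

\section{Tangential base points}\label{tangential}

We have used the following standard properties of Deligne's construction \cite[\S 15]{deligne}. A non-zero tangent vector $w$ at $x\in\bP^1(\oF)$ defines a fiber functor $x_w$ on the finite \'etale covers of any dense open subset of $\bP^1_{\oF}$, compatibly with shrinking that subset. If the subset, $x$ and $w$ are defined over $F$, then $G_F$ acts on the fundamental group, and on the stalk at $x_w$ of any local system defined over $F$.

\begin{enumerate}[(i)]
\item A map $f:\bP^1\to\bP^1$ that is unramified at $x$ sends $x_w$ to $f(x)_{df(w)}$. If all the data are defined over $F$, the induced map of fundamental groups is $G_F$-equivariant. If $f$ is unramified at every point above $y$, then its fiber over a tangential base point at $y$ consists of the tangential base points mapping to it, one at each point of $f^{-1}(y)$.
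\item For a sheaf $\cE$ defined near $x$ there is a natural specialization map $\cE_x\to\cE_{x_w}$, which is an isomorphism if $\cE$ is lisse at $x$. A section of $\cE$ on a punctured neighborhood of $x$ extends over $x$ if and only if its value at $x_w$ lies in the image of this map.
\end{enumerate}

\end{document}
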